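\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\DD}{\boldsymbol{D}}

\begin{document}

\title{A Short Proof of the Exact Rate Memory Tradeoff\\ for Large Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $(N,K)$ cache network of Maddah-Ali and Niesen, a server with $N$ files broadcasts to $K$ users, each holding a cache of size $M$. Vijith Kumar, Rai and Jacob determined the exact rate memory tradeoff for large caches when every file is requested. Their result has two cases, $K\leq 2N-1$ and $K\geq 2N-1$, each with its own lower bound and its own system of demand sets. We obtain both bounds from one inequality, proved in three lines with the chain rule. The inequality is linear in the uncertainty $a$ that a cache leaves about one file, and the two cases correspond to the two signs of the coefficient of $a$. We also reduce the matching coded scheme to a scheme that broadcasts a single symbol over the field of four elements.
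\end{abstract}

\section{Introduction}

A content distribution network can lower its peak load by filling caches near its users while traffic is light. Maddah-Ali and Niesen \cite{MN} showed that the saving grows considerably when the later transmissions are coded across users. In their $(N,K)$ cache network, a server holds independent files $W_1,\dots,W_N$, each uniform on $F$ bits. In the placement phase, each user $U_k$, $1\leq k\leq K$, stores a function $Z_k$ of the files, of at most $MF$ bits. In the delivery phase, a demand $\dd=(d_1,\dots,d_K)$ is announced and the server broadcasts a function $X_{\dd}$ of the files, of at most $RF$ bits. User $U_k$ must recover $W_{d_k}$ from $Z_k$ and $X_{\dd}$.

Following \cite{VRJ}, we ask the scheme to serve the set $\DD$ of demands in which every file is requested. We assume $2\leq N\leq K$; the trivial case $N=1$ is settled in Section IV. A pair $(M,R)$ is achievable if it is a limit of pairs attained by such schemes, and $R^*(M)$ is the least $R$ for which $(M,R)$ is achievable. Memory sharing, that is, running different schemes on different parts of the files, shows that the achievable pairs form a convex set. With entropy measured in units of $F$ bits, every scheme satisfies
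\begin{gather}
H(Z_k)\leq M,\qquad H(X_{\dd})\leq R, \label{size}\\
H(W_{d_k}\mid Z_k,X_{\dd})=0 \label{decode}
\end{gather}
for all users $U_k$ and all $\dd\in\DD$.

In proving lower bounds we may assume that
\begin{equation}
a=H(W_n\mid Z_k)\quad\text{does not depend on $n$ or $k$.} \label{sym}
\end{equation}
This is Tian's symmetrization \cite{Tian}. Take files made of $N!\,K!$ blocks, and run the given scheme on each block with a different renumbering of the files and users. Renumbering preserves $\DD$, so the result is a scheme with the same $M$ and $R$. Entropies add over the independent blocks, which gives (\ref{sym}).

We record two elementary facts about $a$. Expanding $H(X_{\dd},W_{d_k}\mid Z_k)$ in both orders and using (\ref{size}) and (\ref{decode}) gives
\begin{equation}
H(X_{\dd}\mid Z_k,W_{d_k})=H(X_{\dd}\mid Z_k)-a\leq R-a. \label{spare}
\end{equation}
The left side is nonnegative, and $N\leq H(Z_k)+\sum_n H(W_n\mid Z_k)\leq M+Na$. Hence
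\begin{equation}
1-\frac{M}{N}\leq a\leq R. \label{range}
\end{equation}

The scheme of \cite{MN} has an integer parameter $t$ with $0\leq t\leq K$. Each file $W_n$ is cut into equal parts $W_n^T$, indexed by the sets $T$ of $t$ users, and $U_k$ stores the parts with $k\in T$. For each set $S$ of $t+1$ users the server sends $\bigoplus_{k\in S}W_{d_k}^{S\setminus\{k\}}$, in which every member of $S$ knows all terms but its own. This attains $\big(\frac{Nt}{K},\frac{K-t}{t+1}\big)$. Put
\begin{equation*}
M_A=\frac{NK(K-2)+1}{K(K-1)},\qquad M_B=\frac{N(K-2)}{K},\qquad M_C=\frac{N(K-1)}{K}.
\end{equation*}
The choices $t=K-2,\,K-1,\,K$ show that
\begin{equation}
\Big(M_B,\frac{2}{K-1}\Big),\quad \Big(M_C,\frac1K\Big),\quad (N,0)\quad\text{are achievable.} \label{MNpoints}
\end{equation}
The last two pairs meet (\ref{range}) with equality, so we recover the result of \cite{MN} that
\begin{equation}
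R^*(M)=1-\frac MN\qquad\text{for } M_C\leq M\leq N. \label{tail}
\end{equation}

Yu et al.\ \cite{YMA1} later found the exact tradeoff under uncoded placement, and coded placement was shown to help for small caches \cite{Chen,GV}. For large caches, Tian \cite{Tian} extended the known range down to $M_B$ when $N=2$ and $K\geq3$. Yu et al.\ \cite[Theorem 4 with $n=K-1$]{YMA2} did so for all $N\geq 2$ and $K\geq 3$. These two results are stated for schemes that serve all $N^K$ demands, and a lower bound for such schemes need not hold for $\DD$. The tradeoff for $\DD$ was found by Vijith Kumar, Rai and Jacob, first for $N=K$ \cite{VRJ19} and then for general $N\leq K$ \cite{VRJ}. TABLE \ref{tab} lists the large cache results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Work & Demands served & Condition & Tradeoff found on\\
\hline
Maddah-Ali and Niesen \cite{MN} & all & none & $[M_C,N]$\\
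Tian \cite{Tian} & all & $N=2$, $K\geq 3$ & $[M_B,N]$\\
Yu et al.\ \cite{YMA2} & all & $K\geq 3$ & $[M_B,N]$\\
Vijith Kumar et al.\ \cite{VRJ19} & $\DD$ & $N=K$ & $[M_A,N]$\\
\hline
Vijith Kumar et al.\ \cite{VRJ}, Case I & $\DD$ & $K\leq 2N-1$ & $[M_A,N]$\\
Vijith Kumar et al.\ \cite{VRJ}, Case II & $\DD$ & $K\geq 2N-1$ & $[M_B,N]$\\
\hline
\end{tabular}
\caption{Exact results for large caches. The last two rows are reproved here.}
\label{tab}
\end{table}

The lower bounds in \cite{VRJ} are built from two arrays of cyclically shifted demands, ten families of demand sets and five auxiliary lemmas. We keep two ideas from that proof. One is to condition on all files except $W_N$ and to use, for each user, a demand in which it requests $W_N$. The other is (\ref{spare}), which underlies \cite[Lemma 6]{VRJ} with $a$ replaced by $1-M/N$; related arguments with repeated requests appear in \cite{Tian,YMA2}. Our simplification is to apply (\ref{spare}) throughout and to leave $a$ undetermined until the last step. No demand sets are then needed.

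This paper offers the following.
\begin{itemize}
\item One inequality, Lemma \ref{key}, valid for all $2\leq N\leq K$. The two ends of (\ref{range}) turn it into the two lower bounds of \cite{VRJ}.
\item A shorter account of the scheme of \cite{VRJ}, as $K$ copies of a scheme with one broadcast symbol. The construction is theirs, except that coefficients in $\mathbb{F}_4$ replace their fractions.
\item Self-contained proofs of both characterizations, Theorems \ref{mainI} and \ref{mainII}. The ranges printed in \cite{VRJ} include some boundary cases in which the formulas are false, and we identify these in Section IV.
\end{itemize}
We write $[L]=\{1,\dots,L\}$ and $W_{[L]}=(W_1,\dots,W_L)$, and similarly for other variables. A symbol is a pair of bits, viewed as an element of $\mathbb{F}_4=\{0,1,\omega,\omega^2\}$, where $1+\omega+\omega^2=0$.

\section{Example networks}

We first try the method on the two networks used as examples in \cite{VRJ}. The general proofs do not depend on this section.

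\subsection{The (3,4) Cache Network}

Let the files $A,B,C$ have three symbols each, written $A^1,A^2,A^3$ and so on. For $j\leq3$, user $U_j$ stores the six symbols whose superscript is not $j$. User $U_4$ stores the six differences $P^2-P^1$ and $P^3-P^1$, for $P\in\{A,B,C\}$, and the sum $A^1+B^1+C^1$. Up to the order of the first three users there are two kinds of demand, with $\{P,Q,S\}=\{A,B,C\}$:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|}
\hline
Demand & Broadcast & $U_4$ reduces it to & and subtracts the sum to get\\
\hline
$(P,P,Q,S)$ & $\omega P^1+\omega^2P^2+Q^3$ & $P^1+Q^1$ & $S^1$\\
$(P,Q,S,P)$ & $\omega P^1+Q^2+S^3$ & $\omega P^1+Q^1+S^1$ & $\omega^2P^1$\\
\hline
\end{tabular}
\end{center}
The differences then give $U_4$ the rest of its file, and each other user lacks just one term of the broadcast. Letting the four users take turns in the role of $U_4$ achieves $\big(\frac{25}{12},\frac13\big)$. This pair and $\big(\frac94,\frac14\big)$ both meet the next bound with equality.

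\begin{lemma}
Every achievable pair for the $(3,4)$ cache network satisfies $4M+8R\geq 11$.
\end{lemma}
\begin{proof}
Let $X_1,\dots,X_4$ serve $(C,A,B,A)$, $(A,C,B,A)$, $(A,B,C,A)$ and $(A,B,A,C)$. For each $k$, the list $Z_k,A,B,X_1,\dots,X_k$ determines all three files. The chain rule in this order, with (\ref{spare}) applied to $X_1,\dots,X_{k-1}$, gives
\begin{equation*}
3\leq M+2a+(k-1)(R-a)+H(X_k\mid A,B,X_{[k-1]}).
\end{equation*}
Summed over $k$, the last terms total at most $H(C)=1$. Thus $4M+6R+2a\geq 11$, and $a\leq R$ finishes the proof.
\end{proof}

\subsection{The (2,4) Cache Network}

Here the pairs $\big(1,\frac23\big)$ and $\big(\frac32,\frac14\big)$ from (\ref{MNpoints}) meet the next bound with equality.

\begin{lemma}
Every achievable pair for the $(2,4)$ cache network satisfies $5M+6R\geq 9$.
\end{lemma}
\begin{proof}
Call the files $A$ and $B$, and let $X_k$ serve the demand in which only $U_k$ requests $B$. As before,
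\begin{equation*}
2\leq M+a+(k-1)(R-a)+H(X_k\mid A,X_{[k-1]}).
\end{equation*}
Summing over $k$ gives $4M+6R-2a\geq 7$. The coefficient of $a$ is now negative, so we finish with the other half of (\ref{range}), namely $2a\geq 2-M$.
\end{proof}

\section[Case I]{Case I: $\big\lceil\frac{K+1}{2}\big\rceil\leq N\leq K$}

We achieve the pair $\big(M_A,\frac{1}{K-1}\big)$ and then prove the matching bound. The hypothesis of this case, which says that $K\leq 2N-1$, is first used in Theorem \ref{boundI}.

\subsection{Placement and Delivery Phase}

We begin with a scheme in which $U_K$ has one more symbol of memory than the other users. Let the file $W_n$ consist of $K-1$ symbols $W_n^1,\dots,W_n^{K-1}$, and fill the caches as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
User & Stored symbols & Number\\
\hline
$U_j$, $j<K$ & $W_n^i$ for all $n$ and all $i\neq j$ & $N(K-2)$\\
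\hline
$U_K$ & $W_n^i-W_n^1$ for all $n$ and all $i\neq1$, and $\sum_{n}W_n^1$ & $N(K-2)+1$\\
\hline
\end{tabular}
\end{center}
For $\dd\in\DD$, the server broadcasts the single symbol
\begin{equation*}
X_{\dd}=\sum_{j<K}c_jW_{d_j}^j,
\end{equation*}
where the $c_j\in\mathbb{F}_4$ are nonzero and the sums $s_n=\sum_{j<K:\,d_j=n}c_j$ satisfy
\begin{equation}
s_n=1\ \text{ for } n\neq d_K,\qquad s_{d_K}\neq 1. \label{coef}
\end{equation}
Such coefficients exist. Each nonzero element of $\mathbb{F}_4$ is the sum of the other two, and so is a sum of $m$ nonzero elements for any $m\geq1$. For $n\neq d_K$ the sum $s_n$ has at least one term, because $\dd\in\DD$, and we make it $1$. The sum $s_{d_K}$ is either empty or can be made $\omega$.

\subsection{File Recovery by Users}

A user $U_j$ with $j<K$ lacks only the symbol $W_{d_j}^j$ of its file. It knows every other term of $X_{\dd}$, and $c_j\neq0$, so it can solve for this symbol. User $U_K$ uses its cache to compute
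\begin{equation*}
X_{\dd}-\sum_{j<K}c_j\big(W_{d_j}^j-W_{d_j}^1\big)-\sum_nW_n^1=\sum_n(s_n-1)W_n^1=(s_{d_K}-1)W_{d_K}^1.
\end{equation*}
By (\ref{coef}) this reveals $W_{d_K}^1$, and the stored differences give the rest of $W_{d_K}$.

Now take files of $K(K-1)$ symbols and run $K$ copies of this scheme, giving each user the role of $U_K$ once. Every cache holds $NK(K-2)+1$ symbols, and $K$ symbols are broadcast. We have proved the following.

\begin{theorem}\label{scheme}
For $2\leq N\leq K$, the pair $\big(M_A,\frac{1}{K-1}\big)$ is achievable.
\end{theorem}

\subsection{Matching Lower Bound}

The next lemma is the common source of both lower bounds.

\begin{lemma}\label{key}
For $2\leq N\leq K$, every scheme with property (\ref{sym}) satisfies
\begin{equation}
KM+K(N-1)a+\frac{K(K-1)}{2}(R-a)\geq KN-1. \label{master}
\end{equation}
\end{lemma}
\begin{proof}
For each $k\in[K]$, choose any demand $\bb_k\in\DD$ in which $U_k$ is the only user requesting $W_N$. This is possible because $K-1\geq N-1\geq 1$. Write $X_k=X_{\bb_k}$ and $V=W_{[N-1]}$. Then
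\begin{align*}
N&\overset{(a)}{\leq}H(Z_k,V,X_1,\dots,X_k)\\
&\overset{(b)}{\leq}H(Z_k)+\sum_{n<N}H(W_n\mid Z_k)+\sum_{j<k}H(X_j\mid Z_k,V)+H(X_k\mid V,X_{[k-1]})\\
&\overset{(c)}{\leq}M+(N-1)a+(k-1)(R-a)+H(X_k\mid V,X_{[k-1]}),
\end{align*}
where

\begin{tabular}{rl}
$(a)$ & holds because $Z_k$ and $X_k$ determine $W_N$, and $V$ contains the other files,\\
$(b)$ & is the chain rule with some of the conditioning dropped,\\
$(c)$ & uses (\ref{size}), (\ref{sym}) and (\ref{spare}); for $j<k$, the file that $U_k$ requests in $\bb_j$ is part of $V$.
\end{tabular}

\smallskip\noindent
Add these inequalities over $k\in[K]$. By the chain rule the last terms sum to $H(X_{[K]}\mid V)$. This is at most $H(W_N)=1$, since the broadcasts are functions of $V$ and $W_N$.
\end{proof}

\begin{theorem}\label{boundI}
If $2\leq N\leq K\leq 2N-1$, every achievable pair satisfies
\begin{equation*}
KM+K(N-1)R\geq KN-1.
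\end{equation*}
\end{theorem}
\begin{proof}
We have $R-a\geq0$ by (\ref{range}), and $\frac{K-1}{2}\leq N-1$. So (\ref{master}) remains true when $\frac{K(K-1)}{2}$ is replaced by $K(N-1)$, and then $a$ cancels.
\end{proof}

The pairs $\big(M_A,\frac{1}{K-1}\big)$ and $\big(M_C,\frac1K\big)$ are achievable by Theorem \ref{scheme} and (\ref{MNpoints}). Both meet this bound with equality. Memory sharing and (\ref{tail}) now give the first characterization, \cite[Theorem 3]{VRJ}.

\begin{theorem}\label{mainI}
Let $K\geq2$ and $\big\lceil\frac{K+1}{2}\big\rceil\leq N\leq K$. Then
\begin{equation*}
R^*(M)=\frac{KN-1}{K(N-1)}-\frac{M}{N-1}
\end{equation*}
for $\frac NK\big(K-2+\frac{K-2+1/N}{K-1}\big)=M_A\leq M\leq M_C$, and $R^*(M)=1-\frac MN$ for $M_C\leq M\leq N$.
\end{theorem}

\section[Case II]{Case II: $2\leq N\leq\big\lfloor\frac{K+1}{2}\big\rfloor$}

In this case $K\geq 2N-1$. The coefficient of $a$ in (\ref{master}) is then at most zero, so we use the lower end of (\ref{range}).

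\begin{theorem}\label{boundII}
If $N\geq2$ and $K\geq 2N-1$, every achievable pair satisfies
\begin{equation*}
\frac{K(K+1)}{2N}M+\frac{K(K-1)}{2}R\geq\frac{K^2+K-2}{2}.
\end{equation*}
\end{theorem}
\begin{proof}
Collecting the terms in $a$ in (\ref{master}) and using $a\geq1-\frac MN$, we get
\begin{align*}
KM+\frac{K(K-1)}{2}R&\geq KN-1+\frac{K(K+1-2N)}{2}\Big(1-\frac MN\Big)\\
&=\frac{K^2+K-2}{2}-\frac{K(K+1)}{2N}M+KM.\qedhere
\end{align*}
\end{proof}

The first two pairs in (\ref{MNpoints}) meet this bound with equality. Memory sharing and (\ref{tail}) give the second characterization, \cite[Theorem 5]{VRJ}.

\begin{theorem}\label{mainII}
Let $2\leq N\leq\big\lfloor\frac{K+1}{2}\big\rfloor$. Then
\begin{equation}
R^*(M)=\frac{K^2+K-2}{K(K-1)}-\frac{K+1}{N(K-1)}M \label{lineII}
\end{equation}
for $\frac NK(K-2)=M_B\leq M\leq M_C$, and $R^*(M)=1-\frac MN$ for $M_C\leq M\leq N$.
\end{theorem}

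\begin{remark}
The theorems printed in \cite{VRJ} put no upper limit on $M$, and Case II is stated there for $1\leq N\leq\big\lceil\frac{K+1}{2}\big\rceil$. Our ranges differ in three places. The printed statement is false in each of them, so no strength is lost.
\begin{enumerate}
\item For $M>M_C$, both lines lie below $1-\frac MN$, contrary to (\ref{range}). Table I of \cite{VRJ} does stop at $M_C$.
\item For $N=1$, storing a fraction $M$ of the file and broadcasting the rest meets (\ref{range}), so $R^*(M)=1-M$. At $M_B$ this equals $\frac2K$, whereas (\ref{lineII}) gives $\frac{2}{K-1}$.
\item For even $K$ and $N=\frac K2+1$, the right side of (\ref{lineII}) at $M_A$ exceeds the achievable rate $\frac1{K-1}$ by $\frac{1}{NK(K-1)^2}$. In the $(3,4)$ network, for instance, it is $\frac{37}{108}$ while $R^*(M_A)=\frac13$. These networks are covered by Theorem \ref{mainI}.
\end{enumerate}
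\end{remark}

\section{Conclusions}

We have reproved both large cache tradeoffs of \cite{VRJ} from the single inequality (\ref{master}) and a scheme with one broadcast symbol. The inequality also explains the threshold $K=2N-1$. In the proof of Lemma \ref{key}, each user is charged $a$ for each of $N-1$ files, and $R-a$ for each of, on average, $\frac{K-1}{2}$ earlier broadcasts. When the files are more numerous, the extreme case is $a=R$, which gives Case I. When the broadcasts are more numerous, it is $a=1-\frac MN$, which gives Case II.

\end{document}
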